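\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,booktabs,xspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\ensuremath{\operatorname{\textsc{OPT}}}\xspace}
\newcommand{\ALG}{\ensuremath{\operatorname{\textsc{Alg}}}\xspace}
\newcommand{\MTF}{\ensuremath{\operatorname{\textsc{MTF}}}\xspace}
\newcommand{\DMTF}{\ensuremath{\operatorname{\textsc{DMTF}}}\xspace}
\newcommand{\REV}{\operatorname{\textsc{rev}}}
\newcommand{\LIN}{\operatorname{\textsc{Lin}}}
\newcommand{\INV}{\operatorname{inv}}

\title{The Exact Power of the Scheduler in Distributed List Accessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed list accessing, $p\geq 2$ processes search a shared list, and an adversary schedules them. Boyar, Ellen, and Larsen introduced two adversarial models for this problem. They showed that the competitive ratio of distributed Move-to-Front lies in $[2p^2-p,\,4p^2-2p]$ in the first model and in $[p,\,p+1]$ in the second.

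We determine both ratios, and also the best ratios that any algorithm can have. Against the fully adversarial scheduler, the ratio of Move-to-Front is exactly $2p^2-p$. No algorithm does better, even if it is randomized or knows the future. In the linearization-based model, the ratio is exactly $\frac32+\sqrt{(p-1)^2+\frac14}$, which is optimal among deterministic online algorithms. Here randomization helps, and the optimal randomized ratio is exactly~$p$.
\end{abstract}

\section{Introduction}

An algorithm for a shared data structure is handicapped in two ways: it does not know the coming requests, and it does not choose the order in which processes are served. Our goal is to measure these handicaps exactly for List Accessing, in the framework of Boyar, Ellen, and Larsen~\cite{BEL18}.

\subsection{List Accessing and Competitive Analysis}

A list holds $\ell$ items, and a request to the item in position $j$ costs $j$. Afterwards, that item may be moved forward free of charge. Any two adjacent items may also be swapped at cost~$1$, which is called a \emph{paid exchange}. We write $\OPT(I)$ for the least cost of serving a request sequence $I$ offline. All algorithms start from the same list.

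Move-to-Front (\MTF) places every requested item first. Sleator and Tarjan~\cite{ST85} proved that it is $2$-competitive, and no deterministic algorithm is better on long lists (a result of Karp and Raghavan, see~\cite{I91}). The textbook~\cite{BE98} covers the sequential problem, including randomized variants of \MTF.

\subsection{The Adversarial Models}

There are $p\geq2$ processes, and process $i$ has its own request sequence $\sigma_i$. A \emph{merge} is a sequence formed by interleaving $\sigma_1,\ldots,\sigma_p$ while keeping the order within each.

At the \emph{item access level} of~\cite{BEL18}, processes that search for the same item concurrently all find it in the same place. Accordingly, an \emph{execution} is a sequence of \emph{batches}, chosen by the adversary. A batch consists of an item $x$ and a nonempty set of processes whose next request is to $x$. Each of these processes pays the current position of $x$. Only then may the algorithm move $x$ forward and make paid exchanges. An \emph{online} algorithm does this without knowing the later batches. The algorithm \DMTF always moves $x$ to the front. The \emph{operation level} is the special case where all batches have size~$1$.

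The two models differ in what the cost of an execution $E$ is compared to.
\begin{itemize}
\item In the \emph{fully adversarial} model, it is compared to the minimum of $\OPT(M)$ over all merges~$M$.
\item In the \emph{linearization-based} model, it is compared to $\OPT(\LIN(E))$. Here $\LIN(E)$ is the merge that lists the requests batch by batch.
\end{itemize}
An algorithm is \emph{$c$-competitive} if, for all $\ell$ and $E$, its cost is at most $c$ times this benchmark plus $O(1)$. Throughout, $O(1)$ denotes a quantity depending only on $p$ and $\ell$. The \emph{competitive ratio} is the infimum of such $c$. For randomized algorithms, we use the expected cost on an execution that is fixed in advance.

\subsection{Earlier Work}

The main theorem of~\cite{BEL18} says that the costs of \MTF on two merges of the same sequences differ by a factor of at most $2p^2-p$, up to an additive constant, and that this factor is tight. Multiplying by the sequential ratio of \MTF gives the upper bound $4p^2-2p$ in the fully adversarial model. For the linearization-based model, the same paper proves the bounds $p$ and $p+1$ at the item access level. We know of no later improvement of these bounds.

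It is also observed in~\cite{BEL18} that every algorithm loses a factor $\Omega(p^2)$ to the fully adversarial scheduler. Section~7 of that paper states this with the constant $2p^2-p$. However, the sequences used there give only about $p^2$ for general algorithms, since a static list serves the expensive merge at cost $(\ell+1)/2$ per request.

In related work, Elmasry, Farzan, and Iacono~\cite{EFI10} studied how interleaving two sequences affects the working-set bound, a logarithmic analogue of the cost of \MTF, up to constant factors.

\subsection{Results}

Section~\ref{sec:full} treats the fully adversarial model. We prove that $\DMTF(E)\leq(2p^2-p)\OPT(M)$ for every execution $E$ and every merge $M$, with no additive constant. Since $\OPT(M)\leq\MTF(M)$, this implies the upper bound in the main theorem of~\cite{BEL18}, and it halves their bound on the competitive ratio. We also prove that $2p^2-p$ is a lower bound for every algorithm, including offline ones. Thus, with two or more processes, ignorance of the future adds nothing to the ratio.

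Section~\ref{sec:lin} treats the linearization-based model. Neither of the earlier bounds turns out to be the ratio of \DMTF. The ratio is
\[R=\tfrac32+\sqrt{(p-1)^2+\tfrac14},\]
the larger root of $(R-1)(R-2)=(p-1)^2$. Note that $p+\frac12<R<p+1$. No deterministic online algorithm has a smaller ratio. On the other hand, a simple randomized algorithm is $p$-competitive, and this is optimal.

Table~\ref{table:summary} collects the results. They count accesses to items. The synchronization overhead of the lock-free implementation in~\cite{BEL18} is not considered here.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Fully adversarial & Linearization-based\\
 & (both levels) & (item access level)\\
\midrule
\DMTF, bounds from~\cite{BEL18} & $[2p^2-p,\,4p^2-2p]$ & $[p,\,p+1]$\\[.5ex]
\DMTF & $2p^2-p$ & $R$\\
Best deterministic online algorithm & $2p^2-p$ & $R$\\
Best randomized online algorithm & $2p^2-p$ & $p$\\
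\bottomrule
\end{tabular}
\caption{Competitive ratios for $p\geq2$ processes.}
\label{table:summary}
\end{table}

\section{\MTF, \OPT, and Inversions}

We collect three standard tools. The total number of requests is always denoted by $N$. The first tool is a normal form for \OPT, in the manner of Reingold and Westbrook~\cite{RW96}.

\begin{lemma}\label{lem:normal}
Every request sequence has an optimal service in which all exchanges are paid. For a sequence $\LIN(E)$, we may also assume that no exchange takes place inside a batch, and that the item of every batch of size at least $2$ is at the front while that batch is served.
\end{lemma}
\begin{proof}
An access in position $j$ followed by a free move to position $j'$ costs $j$. So do $j-j'$ paid exchanges followed by an access in position $j'$. This proves the first claim.

Consider a batch of $k\geq2$ requests to $x$, and let $j$ be the smallest position in which one of them is served. Delete these $k$ accesses, saving at least $kj$. At the moment when $x$ was accessed in position $j$, move it to the front, access it $k$ times, and move it back. This costs $2(j-1)+k\leq kj$.
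\end{proof}

The second tool is the division of costs among pairs of items~\cite{BM85}. An \emph{alternation} of two items $x\neq y$ consists of a request to each, with no request to either in between.

\begin{lemma}\label{lem:alt}
Consider a set of alternations, no two of which have both the same pair of items and a request in common. The cost of serving the sequence is at least $N$ plus the size of this set. In particular, serving requests to $a$ distinct items costs at least $\binom{a+1}{2}$, from any initial list.
\end{lemma}
\begin{proof}
Charge one unit to each request. Charge one unit to $\{x,y\}$ whenever a search for one of them passes the other, or a paid exchange swaps them. The charges add up to the cost.

Consider an alternation that starts with $x$. If this search does not pass $y$, then $x$ precedes $y$, and no free move can change this before $y$ is requested. So either a paid exchange swaps them first, or the search for $y$ passes $x$. Hence, each alternation in the set accounts for a different unit.
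\end{proof}

The third tool is the potential function of~\cite{ST85}. Let $L$ and $K$ be lists of the same items. An \emph{inversion} is a pair of items that they order differently, and $\INV(L,K)$ is the number of inversions. For a given item $x$, let
\begin{itemize}
\item $s$ be the number of items that precede $x$ in both lists,
\item $u$ be the number that precede $x$ in $L$ only, and
\item $v$ be the number that precede $x$ in $K$ only.
\end{itemize}

\begin{lemma}\label{lem:inv}
Moving $x$ to the front of $L$ changes $\INV(L,K)$ by $s-u$. Thus, the number of items that preceded $x$ in $L$, plus this change, is at most twice the number of items preceding $x$ in $K$.
\end{lemma}
\begin{proof}
The move creates $s$ inversions and removes $u$, and $(s+u)+(s-u)=2s\leq 2(s+v)$.
\end{proof}

\section{The Fully Adversarial Scheduler}\label{sec:full}

\subsection{Lower Bound}

We use the sequences of~\cite{BEL18} with one change: every request is made twice. On long lists, this hardly affects the cheap merge. On the expensive merge, it leaves no algorithm a way of beating \MTF.

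\begin{theorem}\label{thm:fulllower}
Let $\ell\geq p$ and $m=\lfloor\ell/p\rfloor$. In the fully adversarial model, at either level, every algorithm, online or offline, has ratio at least
\[\frac{(2p^2-p)m+3p}{m+4p-1}\]
on lists of length $\ell$. Hence, no algorithm has competitive ratio below $2p^2-p$.
\end{theorem}
\begin{proof}
Take $p$ disjoint sets of $m$ items. Let $A_j$ request the items of the $j$th set in some order, each twice in succession, and let $\REV(A_j)$ be its reverse. For a large integer $r$, define the \emph{block} $B_j=(A_j\REV(A_j))^r$ and let
\[\sigma_i=(B_iB_{i+1}\cdots B_{i+p-1})^r,\]
with indices modulo $p$. Put $n=pr^2$.

For each $h$, the $h$th blocks of the $p$ processes are $B_1,\ldots,B_p$ in some order. Therefore,
\[M_1=\bigl(A_1\cdots A_p\REV(A_1)\cdots\REV(A_p)\bigr)^n\]
is a merge. It has $4pmn$ requests. Two items from different sets have $4n-1$ alternations in $M_1$, and two items from the same set have $2n$. Since all requests are doubled, no two alternations of the same pair share a request. By Lemma~\ref{lem:alt},
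\[\OPT(M_1)\geq 4pmn+(4n-1)\binom p2m^2+2np\binom m2=nm\bigl((2p^2-p)m+3p\bigr)-O(1).\]

Each $\sigma_i$ contains $(B_1\cdots B_p)^{r-1}$ as a contiguous part, together with $p$ further blocks. Let $M_2$ be a merge in which the processes go through this common part in lockstep. There, a block consists of $2r$ passes over $m$ items, in alternating directions, and a pass requests each item $2p$ times in a row. For \MTF, every pass but the first in a block costs
\[\binom{m+1}2+(2p-1)m=\frac{m(m+4p-1)}2,\]
and the first costs at most $m\ell$ more. The $p^2$ blocks outside the common part cost at most $4rm\ell$ each. Thus,
\[\OPT(M_2)\leq nm(m+4p-1)+prm\ell+4p^2rm\ell.\]
Any algorithm that is scheduled according to $M_1$ pays at least $\OPT(M_1)$. The bound follows by letting $r$ tend to infinity.
\end{proof}

\subsection{Upper Bound}

\subsubsection{Proof Overview}

Imagine that process $i$ keeps a \emph{private list} $L_i$, which starts as the initial list and is updated by \MTF on $\sigma_i$ alone. The \emph{depth} of a request by process $i$ is the number of items that precede the requested item in $L_i$. Let $D$ be the sum of the depths of all $N$ requests. This quantity does not depend on the schedule.

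We compare both \OPT and \DMTF to $D$. In the first comparison, accesses by \OPT are charged a factor $2$, and its exchanges a factor $p$. These factors apply to different parts of the cost, so we lose their maximum instead of their product. In the second comparison, we lose $2p-1$, which is the cost of keeping the private lists perfectly interleaved.

\subsubsection{The Upper Bound Proof}

\begin{lemma}\label{lem:private}
For every merge $M$, we have $D\leq p\,(\OPT(M)-N)$.
\end{lemma}
\begin{proof}
Let \OPT use only paid exchanges, and let $K$ be its list. The potential $\Phi=\sum_i\INV(L_i,K)$ is initially $0$ and never negative. An exchange by \OPT increases $\Phi$ by at most $p$. Suppose that \OPT serves a request by process $i$ in position $j$. Only $L_i$ changes, so by Lemma~\ref{lem:inv}, the depth of the request plus the change in $\Phi$ is at most $2(j-1)\leq p(j-1)$. Summing over all exchanges and requests gives the result.
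\end{proof}

As in~\cite{BEL18}, we next give every process its own copy of each item.

\begin{lemma}\label{lem:merge}
For every execution $E$, we have $\DMTF(E)\leq(2p-1)D+pN$.
\end{lemma}
\begin{proof}
We maintain two lists of the $p\ell$ copies $(x,i)$, where $x$ is an item and $i$ is a process. In the list $K$, the copy $(x,i)$ has position $pd+i$, where $d$ is the number of items currently preceding $x$ in $L_i$. The list $W$ is initially equal to $K$. It is updated by \MTF on $\LIN(E)$, with a request to $x$ by process $i$ treated as a request to $(x,i)$.

The following holds initially and is preserved by every batch: if $y$ precedes $x$ in the list of \DMTF, then some copy of $y$ precedes all copies of $x$ in $W$. The requests in a batch are to different copies. So each request costs at least as much in $W$ as it does for \DMTF.

To bound the cost in $W$, we use the potential $\INV(W,K)$. Consider a request of depth $d$ to $(x,i)$. First update $L_i$, and with it $K$. The copy $(x,i)$ moves to position $i$, passing $pd$ copies. In addition, $d$ other copies of process $i$ each move behind $p-1$ copies of the other processes. No other pair changes order, so the potential grows by at most $(2p-1)d$. Then serve the request in $W$. By Lemma~\ref{lem:inv}, its cost plus the change in potential is at most $1+2(i-1)$.

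If $N_i$ is the length of $\sigma_i$, we obtain
\[\DMTF(E)\leq(2p-1)D+\sum_{i=1}^p(2i-1)N_i.\]
Numbering the processes in the opposite order gives the same bound with $2(p-i)+1$ in place of $2i-1$. The lemma is the average of the two bounds.
\end{proof}

\begin{theorem}\label{thm:fullupper}
For every execution $E$ and every merge $M$ of the same $p\geq2$ sequences,
\[\DMTF(E)\leq\frac{(2p^2-p)\,\ell}{\ell+2p^2-2p}\,\OPT(M)\leq(2p^2-p)\OPT(M).\]
Hence, in the fully adversarial model, \DMTF has competitive ratio exactly $2p^2-p$ at both levels, and it is optimal among all algorithms.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:private} and~\ref{lem:merge} give $\DMTF(E)+(2p^2-2p)N\leq(2p^2-p)\OPT(M)$. No request costs more than $\ell$, so $N\geq\DMTF(E)/\ell$, and the inequality follows. The matching lower bound is Theorem~\ref{thm:fulllower}.
\end{proof}

\section{The Linearization-Based Model}\label{sec:lin}

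We call a batch \emph{light} if it has size $1$ and \emph{heavy} otherwise. Recall that $(R-1)(R-2)=(p-1)^2$.

\subsection{Deterministic Lower Bound}

The classical adversary always requests the last item of the algorithm's list~\cite{I91}. Ours does this most of the time. It also inserts light batches, during which \OPT can rearrange its list free of charge in preparation for the heavy ones.

\begin{theorem}\label{thm:linlower}
In the linearization-based model, no deterministic online algorithm has competitive ratio below $R$.
\end{theorem}
\begin{proof}
Let \ALG be such an algorithm. Put $\gamma=(p-1)/(R-1)<1$ and $a=\lceil\gamma\ell\rceil$.

\emph{The execution.} The adversary works in rounds. A round starts with a sequence $A$ of $a$ distinct items, chosen arbitrarily for the first round, and with all items unmarked.
\begin{enumerate}
\item The adversary gives a light batch for each item of $A$, in order, and marks these items.
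\item It then repeatedly considers the last item of \ALG's list. If that item is unmarked, it gives a light batch for it and marks it. Otherwise, it gives a batch of size $p$ for it.
\end{enumerate}
The round ends as soon as $a$ distinct items have had a heavy batch in it. These items, with the most recently requested first, form the next sequence $A$. The adversary stops after an arbitrarily large number of batches.

Consider a complete round. A heavy batch is a \emph{repeat} if its item has already had a heavy batch in the round. Let $k$ be the number of repeats, and let $w$ be the number of items left unmarked. Applying Lemma~\ref{lem:alt} to the first step, \ALG pays at least
\begin{equation}\label{eq:alg}
P-w\ell+kp\ell,\qquad\text{where } P=\binom{a+1}2+(\ell-a)\ell+pa\ell.
\end{equation}

\emph{An offline strategy.} The \emph{order} of a round lists the items in the order in which they are marked, followed by those left unmarked. The strategy begins each round with its list in this order. For the first round, arranging this costs $O(1)$. During the round, it keeps the marked items at the front, in three consecutive segments:
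\begin{itemize}
\item those that have had a heavy batch in this round, most recent first;
\item those still to have one in this round, in the order of their first heavy batches;
\item the others, arranged according to the order of the next round.
\end{itemize}
The $j$th light batch finds its item in position $j$, and a free move takes the item to its proper place. In a heavy batch, the item is moved to the front after the first access. The $j$th item to have a heavy batch is first in the second segment, so this batch costs $j+p-1$. A repeat costs at most $a+p-1$.

When the round ends, the first segment is the next sequence $A$, and the second is empty. The $w$ unmarked items are then inserted into the third segment, one at a time, by paid exchanges. For the item in position $j$, this costs at most $j-a$. The list is now in the order of the next round. In total, the round costs at most
\begin{equation}\label{eq:off}
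Q-wa+k(a+p-1),\qquad\text{where } Q=\binom{\ell+1}2+\binom{a+1}2+(p-1)a.
\end{equation}

\emph{Comparison.} We have $(p-1)\gamma=R-2$ and $\gamma^2=(R-2)/(R-1)$. Thus, as $\ell\to\infty$,
\[\frac PQ\to1+\frac{1+2(p-1)\gamma}{1+\gamma^2}=R,\qquad
\frac{p\ell}{a+p-1}\to\frac{p(R-1)}{p-1}>R,\qquad
\frac\ell a\to\frac{R-1}{p-1}\leq R-1.\]
So for every $R'\in(R-1,R)$ and all large $\ell$, the value of~\eqref{eq:alg} is at least $R'$ times that of~\eqref{eq:off}. In an unfinished last round, the repeats are bounded in the same way, and everything else costs $O(1)$. Hence $\ALG(E)\geq R'\OPT(\LIN(E))-O(1)$ for arbitrarily long executions.
\end{proof}

\subsection{Deterministic Upper Bound}

\subsubsection{Proof Overview}

The bound $p+1$ of~\cite{BEL18} comes from studying one pair of items at a time. The worst case for a pair is a light batch for the rear item followed by a heavy batch for the front item. Then \DMTF pays $p+1$ for the pair, while \OPT pays~$1$.

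On a long list, this cannot happen for all pairs at once. If $a$ items get heavy batches and $b$ items get only light ones, there are $ab$ such pairs. There are also about $a^2/2$ and $b^2/2$ pairs within the two groups, and these are less favorable to the adversary. The trade-off is governed by $ab\leq\delta a^2/2+b^2/(2\delta)$, for $\delta>0$. Lemma~\ref{lem:key} establishes a version of this inequality for arbitrary executions, where items may change roles and \OPT may reorder them at will.

\subsubsection{The Upper Bound Proof}

Fix an execution $E$, and append one heavy batch for each item. This does not decrease the cost of \DMTF, and it increases the cost of \OPT by $O(1)$. Let \OPT be as in Lemma~\ref{lem:normal}. Let $L$ be the list of \DMTF and $K$ the list of \OPT.

For each batch, consider the numbers $s$, $u$, and $v$ of Lemma~\ref{lem:inv} for its item, just before the batch is served. Heavy batches have $s=v=0$. We use the following totals:
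\begin{itemize}
\item $S$, $U$, and $V$ are the sums of $s$, $u$, and $v$ over the light batches;
\item $H$ is the number of heavy batches, and $U'$ is the sum of $u$ over them;
\item $X$ is the number of exchanges by \OPT, and $X^-$ is the number of those that remove an inversion.
\end{itemize}
Then
\begin{equation}\label{eq:opt}
\OPT(\LIN(E))=N+S+V+X
\end{equation}
and $\DMTF(E)\leq N+S+U+pU'$. The final number of inversions is $S-U-U'+X-2X^-$, which is nonnegative. Eliminating $U'$, we get
\begin{equation}\label{eq:dmtf}
\DMTF(E)\leq N+(p+1)S+pX-(p-1)U-2pX^-.
\end{equation}

An \emph{event} of a pair $\{y,z\}$ is a batch for $y$ or $z$, or an exchange of $y$ and $z$ in $K$. The event is a \emph{conflict} of the pair if both of the following hold:
\begin{itemize}
\item it is either an exchange or a light batch for whichever of $y$ and $z$ is later in $K$;
\item the first batch for $y$ or $z$ after the event exists and is light.
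\end{itemize}
Let $C$ be the number of conflicts, summed over all pairs.

\begin{lemma}\label{lem:conflicts}
$C\leq U+V+2X^-$.
\end{lemma}
\begin{proof}
At most $X^-$ conflicts are exchanges that remove an inversion. After any other conflict, the pair is an inversion, and it remains one until its next event. That event exists, and it is an exchange or a light batch. If it is an exchange, it contributes $1$ to $X^-$. If it is a light batch, the pair contributes $1$ to $U$ or $V$ at that batch. Different conflicts of a pair have different next events.
\end{proof}

\begin{lemma}\label{lem:key}
For every $\delta>0$, we have $S\leq(1+\delta)(X+H)+(1+1/\delta)C$.
\end{lemma}
\begin{proof}
The \emph{gap} of a batch is the period leading up to it from the previous batch for the same item, or from the start if there is none. Each exchange moves one item forward, and we say that it \emph{belongs} to the next batch for that item, if any. Let $X_t$ be the number of exchanges that belong to batch $t$, so $\sum_tX_t\leq X$. The item of a heavy batch ends its gap at the front of $K$. Therefore,
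\begin{equation}\label{eq:gap}
\text{throughout the gap of a heavy batch $h$, its item has position at most $X_h+1$ in $K$.}
\end{equation}
For a light batch $t$, let $C_t$ be the number of pairs of which $t$ is a conflict, plus the number of exchanges that are conflicts and belong to $t$. Then $\sum_tC_t\leq C$.

Now, $S$ is the number of pairs $(t,x)$ where $t$ is a light batch, for an item $y$ say, and $x$ precedes $y$ in both lists just before $t$. Because of the appended batches, both $x$ and $y$ are requested after $t$. We place each such pair in the first of the following cases that applies.

\emph{Case 1: The next batch $t'$ for $y$ is heavy.} By~\eqref{eq:gap}, at most $X_{t'}$ items precede $y$ in $K$ at $t$. Different batches $t$ give different batches $t'$, so this case has at most $X$ pairs.

\emph{Case 2: The batch $t$ is a conflict of $\{x,y\}$.} This case has at most $C$ pairs.

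For the remaining pairs, the next batch for $y$ is light, while the first batch for $x$ or $y$ after $t$ is heavy. So the latter is a batch for $x$, which we call $h$. Let $j$ be the position of $x$ in $K$ at $t$.

\emph{Case 3: $j\leq C_t/\delta$.} For each $t$, there are at most $C_t/\delta$ such items $x$. So this case has at most $C/\delta$ pairs.

\emph{Case 4: $j>C_t/\delta$.} Fix a heavy batch $h$, for an item $x$, and consider the pairs $(t,x)$ of this case that lead to $h$, assuming that there are some. Each such $t$ lies in the gap of $h$, and it is the only batch for its item $y$ in that gap. Indeed, an earlier one would have left $y$ in front of $x$ in $L$, and a later one is excluded by the definition of $h$. Thus, these pairs have distinct items $y$, forming a set $Y$. Moreover, at every moment of the gap, the next batch for each item of $Y$ is light.

Let $y$ be the item of $Y$ that is last in $K$ at the beginning of the gap, and let $(t,x)$ be its pair. Consider any other $z\in Y$. If $z$ still precedes $y$ in $K$ at $t$, then $t$ is a conflict of $\{y,z\}$. Otherwise, $y$ passed $z$ in an exchange in the gap of $h$, before $t$. That exchange is a conflict and belongs to $t$. Using~\eqref{eq:gap},
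\[|Y|-1\leq C_t<\delta j\leq\delta(X_h+1).\]
Summing over $h$, this case has at most $\delta X+(1+\delta)H$ pairs.

The bounds for the four cases add up to the claimed bound.
\end{proof}

\begin{theorem}\label{thm:linupper}
For every execution $E$, we have $\DMTF(E)\leq R\cdot\OPT(\LIN(E))+O(1)$. Hence, in the linearization-based model, \DMTF has competitive ratio exactly $R$ at the item access level, and it is optimal among deterministic online algorithms.
\end{theorem}
\begin{proof}
Write $R=p+c$, where $\frac12<c<1$. The equation $(R-1)(R-2)=(p-1)^2$ becomes $c(1-c)=(p-1)(2c-1)$. For $\delta=(2c-1)/(1-c)$, it follows that
\[(1-c)(1+\delta)=c\qquad\text{and}\qquad(1-c)(1+1/\delta)=p-1.\]
By Lemmas~\ref{lem:conflicts} and~\ref{lem:key},
\[(1-c)S\leq c(X+H)+(p-1)(U+V+2X^-).\]
Substituting this into~\eqref{eq:dmtf}, with $(p+1)S=RS+(1-c)S$, gives
\[\DMTF(E)\leq N+cH+RS+RX+(p-1)V\leq R\,(N+S+V+X),\]
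since $N+cH\leq2N\leq RN$. By~\eqref{eq:opt}, this is the claimed bound for the extended execution. Removing the appended batches accounts for the $O(1)$ term. The matching lower bound is Theorem~\ref{thm:linlower}.
\end{proof}

\subsection{Randomized Algorithms}

Moving to the front with a fixed probability is a familiar sequential rule~\cite{BE98}. We let the probability depend on the size of the batch.

\begin{theorem}\label{thm:random}
Consider the algorithm that, after a batch of size $k$, moves the item to the front with probability $k/p$ and otherwise does nothing. For $p\geq2$, it is $p$-competitive in the linearization-based model. No randomized online algorithm has a smaller competitive ratio.
\end{theorem}
\begin{proof}
Let $L$ be the list of the algorithm, and let $K$ be the list of \OPT, as in Lemma~\ref{lem:normal}. We use the potential $p\cdot\INV(L,K)$. An exchange by \OPT increases it by at most $p$. For a batch of size $k$, and for any current list $L$, Lemma~\ref{lem:inv} shows that the cost plus the expected change in potential is
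\[k(1+s+u)+\frac kp\cdot p\,(s-u)=k(1+2s)\leq p\cdot k(1+s+v).\]
The right-hand side is $p$ times the cost of the batch for \OPT. Taking expectations and summing proves the upper bound.

For the lower bound, use batches of size $p$ for independent, uniformly random items. Any online algorithm has expected cost at least $p(\ell+1)/2$ per batch. On $\LIN(E)$, \MTF has expected cost $(\ell+1)/2+p-1$ per batch, and \OPT pays no more. The ratio of these quantities tends to $p$ as $\ell\to\infty$.
\end{proof}

\section{Concluding Remarks}

The two models give different answers about the value of information. Against the fully adversarial scheduler, neither random bits nor knowledge of the future improves on \DMTF. In the linearization-based model, random bits improve the ratio by slightly more than~$\frac12$. In both models, the optimal randomized ratio is now known for every $p\geq2$, whereas the case $p=1$ is a classical open problem.

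Our ratios are exact as suprema over the length of the list. We have not determined them for each fixed $\ell$. In the fully adversarial model, when $p$ divides $\ell$, the lower bound of~\cite{BEL18} and Theorem~\ref{thm:fullupper} place the ratio of \DMTF between
\[\frac{(2p^2-p)\ell+p^2}{\ell+2p^2-p}\qquad\text{and}\qquad\frac{(2p^2-p)\ell}{\ell+2p^2-2p}.\]
These values agree for $\ell=p$, and they always differ by a factor less than $1+p/(\ell+2p^2-2p)$. We conjecture that the first is the true value. It would also be interesting to know how closely a lock-free implementation can approach the ratios in Table~\ref{table:summary} when all of its steps are counted.

\end{document}
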